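# Reheating by Dynamical Torsion at Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** When inflation is driven by dynamical torsion, the inflaton decays through the top Yukawa coupling and the gauge anomalies. The anomaly channels are of the same order as the radiative corrections to the Yukawa channel, which have so far been omitted. We compute these corrections and the two-loop running of the coupling, and obtain the complete width at next-to-leading order, $\Gamma\simeq3.2\times10^{-4}\,m_\phi^3/f^2$. We then show that, at a given spectral index, minimal reheating gives the lowest possible reheating temperature. Additional non-interfering decay channels and later entropy production can only raise it. The current $2\sigma$ range of $n_s$ therefore requires $T_{\rm RH}\gtrsim3\times10^6\,$GeV without assuming minimal reheating. In the minimal case it also requires $T_{\rm RH}\lesssim1.3\times10^7\,$GeV.

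## 1 Introduction

If the inflaton comes from the gravity sector, geometry fixes its couplings to matter, and reheating becomes calculable. An example is Einstein-Cartan or metric-affine gravity with a term quadratic in the Holst invariant. One component of the torsion then propagates and drives inflation [1–4]. It couples derivatively to the axial current, so it does not decay into a pair of massless fermions.

Reheating in this model was first achieved with a non-minimal Higgs coupling [2,3], and later with right-handed neutrinos [5]. General couplings to currents were studied in Ref. [6]. Ref. [7] treated the reheating temperature as a free parameter for the same potential, and found allowed regions extending down to 1 MeV.

The work closest to ours is that of Ma, Mudrunka and Nakayama [8]. They pointed out that the minimal coupling already gives a 3 body decay $\phi\to Q\bar tH$ and anomaly-induced decays into gauge bosons. Evaluating each at its lowest order, they found $\Gamma=4.49\times10^{-4}m_\phi^3/f^2$. Assuming no other channels, they obtained $T_{\rm RH}\gtrsim10^5\,$GeV for $n_s\gtrsim0.960$.

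In this paper we improve both the width and the bound.

The 3 body rate is of order $y_t^2$ and the anomaly rates are of order $g^4$. A consistent sum also needs the terms of order $y_t^2g^2$ and $y_t^4$, and the logarithms between the Planck scale and the inflaton mass. The one-loop running and the anomaly part of the two-loop running are known from axion physics [9,10]. We derive the remaining pieces, Eqs. (3.4) and (3.8), which to our knowledge are new. They apply to any heavy scalar with flavor-diagonal derivative couplings to the Standard Model (SM) fermions.

For the bound, we remove the assumption of minimal reheating. We also compute $n_s$ to second order in slow roll, because the bound is sensitive to shifts of a few times $10^{-4}$.

Sec. 2 summarizes the model. Sec. 3 presents the width, Sec. 4 derives the bounds, and Sec. 5 concludes. Appendix A contains the loop calculations, and Appendix B treats the end of inflation.

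## 2 Inflation from dynamical torsion

We follow the conventions of Ref. [8]. With $\hat R=E^{\mu\nu\rho\sigma}R_{\mu\nu\rho\sigma}$, the action is

$$S=\int d^4x\sqrt{-g}\left[\frac{M_{\rm Pl}^2}{2}R-\beta M_{\rm Pl}^2\hat R+\frac{\gamma}{2}\hat R^2\right].\tag{2.1}$$

After the connection is eliminated, this describes Einstein gravity and a canonical scalar with potential $V=\gamma\hat R^2/2$ [1,2,8]:

$$V=V_0\left(1+\frac{\sinh x}{4\beta}\right)^2,\qquad x=\sqrt{\frac23}\frac{\phi}{M_{\rm Pl}}-\operatorname{arsinh}4\beta,\qquad V_0=\frac{\beta^2M_{\rm Pl}^4}{2\gamma}.\tag{2.2}$$

The inflaton mass and the scale of its coupling to fermions are

$$m_\phi^2=\frac{1+16\beta^2}{24\gamma}M_{\rm Pl}^2,\qquad \frac1f=\frac{1}{4M_{\rm Pl}}\sqrt{\frac{6}{1+16\beta^2}}.\tag{2.3}$$

We need only $\beta>10$, and drop relative corrections $1/(16\beta^2)$ in numerical results.

## 3 Reheating

### 3.1 Torsion-matter couplings and their running

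The minimal interaction is $(\partial_\mu\phi/f)\sum\bar\psi\gamma^\mu\gamma_5\psi$. We keep the gauge couplings and the top Yukawa coupling, and define

$$u_V=\frac{g_V^2}{16\pi^2}\quad(V=1,2,3),\qquad u_t=\frac{y_t^2}{16\pi^2},$$

where $g_1$ is the hypercharge coupling. The interaction is equivalent to [8,9]

$$\mathcal L=-\frac{c_t\phi}{f}\,\mathcal O+\frac{\phi}{f}\sum_VC_Vu_V\,F_{V\mu\nu}\widetilde F_V^{\mu\nu},\qquad \mathcal O=iy_t\big(\bar Q_L\widetilde Ht_R-{\rm h.c.}\big).\tag{3.1}$$

The coefficients depend on the renormalization scale, since the current is not conserved. We define the minimal model by the $\overline{\rm MS}$ values

$$c_t=2,\qquad (C_3,C_2,C_1)=(6,6,10)\qquad\text{at }\mu=\Lambda=M_{\rm Pl},\tag{3.2}$$

and assume SM running below $\Lambda$. The evolution equations are

$$\frac{dc_t}{d\ln\mu}=\gamma_Jc_t+32u_3^2C_3+9u_2^2C_2+\frac{17}{3}u_1^2C_1,\qquad \frac{d(C_3,C_2,C_1)}{d\ln\mu}=\Big(2,\frac32,\frac{17}{6}\Big)u_tc_t.\tag{3.3}$$

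With $\gamma_J=9u_t$, these follow from Eqs. (20) and (24) of Ref. [9]. Appendix A.5 supplies the two-loop terms omitted there:

$$\gamma_J=9u_t+u_t\left(24u_3+\frac{117}{8}u_2+\frac{47}{8}u_1-33u_t\right).\tag{3.4}$$

At $\mu=3.5\times10^{13}\,$GeV, the SM extrapolation of Ref. [11] corresponds to

$$g_3=0.570,\qquad g_2=0.542,\qquad g_1=0.426,\qquad y_t=0.46.\tag{3.5}$$

The values $g_2=0.65$ and $g_1=0.35$ used in Ref. [8] are close to those at the weak scale.

At one loop, $d\ln u_t/d\ln\mu=9u_t-16u_3-\frac92u_2-\frac{17}{6}u_1$. The leading-logarithmic solution is therefore

$$\frac{c_t(m_\phi)}{c_t(\Lambda)}=1-9u_t(m_\phi)\int_{m_\phi}^{\Lambda}\frac{d\mu}{\mu}\prod_V\left[\frac{u_V(\mu)}{u_V(m_\phi)}\right]^{p_V},\qquad (p_3,p_2,p_1)=\Big(\frac87,\frac{27}{38},-\frac{17}{82}\Big).$$

The integral is about $8.9$, so the ratio is $0.892$. The anomaly terms in (3.3) lower $c_t$ by a further $0.009$, and the two-loop part of (3.4) lowers it by $0.001$. Hence

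$$c_t\simeq1.774,\qquad (C_3,C_2,C_1)\simeq(5.95,\,5.96,\,9.93)\qquad\text{at }\mu=m_\phi.\tag{3.6}$$

### 3.2 Decay rate and reheating temperature

With all couplings evaluated at $\mu=m_\phi$, the inclusive width is

$$\Gamma_{\rm min}=A\frac{m_\phi^3}{f^2},\qquad A=\frac{1}{8\pi}\left[c_t^2u_tK_t+2\sum_Vd_VC_V^2u_V^2K_V\right],\tag{3.7}$$

where $(d_3,d_2,d_1)=(8,3,1)$. Setting $K_t=K_V=1$ and using (3.2) gives the formula of Ref. [8].

**Yukawa channel.** The virtual corrections and the final states with an additional particle combine into

$$\boxed{K_t=1+\frac{88}{3}u_3+15u_2+\frac{67}{9}u_1-\frac{207}{4}u_t.}\tag{3.8}$$

This is derived in Appendices A.1–A.3.

**Anomaly channels.** The QCD factor is known [12]. Appendix A.4 extends it to the electroweak groups, including the Higgs loop:

$$K_3=1+69u_3,\qquad K_2=1+\frac{211}{6}u_2,\qquad K_1=1-\frac{289}{6}u_1.\tag{3.9}$$

A graph connecting $\mathcal O$ to $u_VF_V\widetilde F_V$ needs one more Yukawa vertex and two more powers of $g_V$. Their interference is therefore of order $u_tu_V^2$, and interference between different gauge groups starts later still. Eq. (3.7) is thus complete through order $u^2$, with $u\ln(\Lambda/m_\phi)$ counted as order one. The corrections (3.9) are of order $u^3$, and we keep them because their coefficients are large.

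Numerically, $(K_t,K_3,K_2,K_1)=(1.03,\,1.14,\,1.07,\,0.94)$. In $K_t$, a $+9.7\%$ gauge correction is partly cancelled by a $-6.9\%$ Yukawa correction.

| | $Q\bar tH$ | $gg$ | $WW$ | $BB$ | total |
|---|---|---|---|---|---|
| Ref. [8] | 2.52 | 1.31 | 0.61 | 0.05 | 4.5 |
| with the couplings (3.5) | 2.13 | 0.97 | 0.30 | 0.11 | 3.5 |
| adding the running (3.6) | 1.68 | 0.95 | 0.29 | 0.10 | 3.0 |
| adding (3.8) and (3.9) | 1.72 | 1.09 | 0.31 | 0.10 | **3.2** |

*Table 1. Contributions to $10^4A$.*

Changing $\Lambda$ by a factor of ten changes $A$ by about 2%, and so does changing $y_t$ by $0.01$. Allowing also for higher orders, we estimate an uncertainty of 5%.

As in Ref. [8], we define $T_{\rm RH}=(90/\pi^2g_*)^{1/4}\sqrt{\Gamma M_{\rm Pl}}$ with $g_*=106.75$, where $\Gamma$ is the total width. For $\Gamma=\Gamma_{\rm min}$ this gives

$$T_{\rm min}=\frac{1.97\times10^8\,{\rm GeV}}{\beta}\,\hat m^{3/2},\qquad \hat m\equiv\frac{m_\phi}{3.5\times10^{13}\,{\rm GeV}}.\tag{3.10}$$

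### 3.3 Additional decay channels

Minimal reheating is a strong assumption. Consider the coupling $\xi|H|^2R$ of Ref. [2]. Rescaling the metric in (2.1) at fixed connection gives the vacuum field equation $R=2\beta\hat R$. Near the minimum, $\hat R=m_\phi\phi/\sqrt\gamma=8m_\phi^2\phi/f$. Hence

$$\Gamma_{\phi\to HH^\dagger}=\frac{32\beta^2\xi^2}{\pi}\frac{m_\phi^3}{f^2}.$$

For $\beta=30$, this already exceeds $\Gamma_{\rm min}$ at $|\xi|\simeq2\times10^{-4}$.

However, $|H|^2$ is CP even and the operators in (3.1) are CP odd. Up to CKM effects, they do not interfere in the total width. Decays into new particles, such as right-handed neutrinos, do not interfere with decays into SM particles either. For all such extensions,

$$\Gamma\ge\Gamma_{\rm min}.\tag{3.11}$$

## 4 Observational consequences

### 4.1 Cosmic microwave background observables

Define an angle $\zeta$ and a small parameter $s$ by

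$$\sinh x=-\cot\zeta,\qquad s=\frac{4/3}{4\beta\sin\zeta-\cos\zeta}.\tag{4.1}$$

At horizon exit $s\simeq0.02$. The slow-roll parameters of (2.2) are

$$\epsilon_V=\tfrac34s^2,\qquad \eta_V=-s\cos\zeta+\tfrac34s^2,\qquad \xi_V^2\equiv M_{\rm Pl}^4\frac{V'V'''}{V^2}=s^2+O(s^3).$$

For $\epsilon_V=O(\eta_V^2)$, the second-order formulas of Stewart and Lyth [13] reduce to

$$n_s=1-6\epsilon_V+2\eta_V+\tfrac23\eta_V^2+b\,\xi_V^2,\qquad A_s=\frac{V(1-b\eta_V)}{24\pi^2M_{\rm Pl}^4\epsilon_V},\qquad r=16\epsilon_V(1+b\eta_V),$$

where $b=\frac{14}{3}-2\gamma_E-2\ln2=2.126$. Substituting, we find

$$\begin{aligned}
n_s&=1-2s\cos\zeta-\left(0.874-\tfrac23\cos^2\zeta\right)s^2,\\
r&=12s^2(1-2.126\,s\cos\zeta),\\
m_\phi&=\sqrt{24\pi^2A_s}\,M_{\rm Pl}\,s\,(1-0.313\,s\cos\zeta).
\end{aligned}\tag{4.2}$$

We count e-folds without reference to the moment when inflation ends. Let $a_*$ be the scale factor at horizon exit. During the oscillations $\rho_\phi a^3$ tends to a constant, which we write as $V_0a_*^3e^{3\mathcal N}$. To next-to-leading order, $d\mathcal N=(1-\eta_V/3)\,dx/s$ with $dx=d\zeta/\sin\zeta$. Integration gives

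$$\mathcal N=3\beta\zeta-\frac{5}{12}\ln(4\beta\sin\zeta)+\kappa+O(s),\qquad \kappa=-1.50\pm0.28.\tag{4.3}$$

The interval for $\kappa$ is derived from the exact background equation in Appendix B.

Continuous decay of the inflaton leaves radiation with $\rho_Ra^4=1.09\,(\rho_\phi a^3)^{4/3}(3M_{\rm Pl}^2\Gamma^2)^{-1/3}$ [14]. Suppose that the comoving entropy later grows by a factor $\Delta\ge1$. Then $k_*=a_*H_*$ becomes

$$e^{\mathcal N}=\frac{a_0T_0}{k_*}\,\frac{H_*}{1.09^{1/4}V_0^{1/3}}\left(\frac{\pi^2g_{*s,0}}{30}\frac{T_{\rm RH}}{\Delta}\right)^{1/3}.$$

With $k_*/a_0=0.05\,{\rm Mpc}^{-1}$, $T_0=2.7255\,$K and $g_{*s,0}=43/11$, this is

$$\mathcal N=48.87+\frac13\ln\left(\frac{\hat m}{\Delta}\,\frac{T_{\rm RH}}{10^7\,{\rm GeV}}\right)+O(s).\tag{4.4}$$

In the minimal scenario, $T_{\rm RH}=T_{\rm min}$ and $\Delta=1$. For the central value of $\kappa$, Eqs. (3.10), (4.3) and (4.4) then give

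$$3\beta\zeta-\frac5{12}\ln(4\beta\sin\zeta)=51.36-\frac13\ln\beta+\frac56\ln\hat m.\tag{4.5}$$

Table 2 lists solutions for $A_s=2.1\times10^{-9}$. Each row can be checked by substitution.

| $\beta$ | $\zeta$ | $m_\phi/10^{13}\,$GeV | $T_{\rm RH}/$GeV | $n_s$ | $10^3r$ |
|---|---|---|---|---|---|
| 15.5 | 1.124 | 4.11 | $1.6\times10^7$ | 0.9788 | 6.8 |
| 17.5 | 0.994 | 3.92 | $1.3\times10^7$ | 0.9746 | 6.1 |
| 20 | 0.869 | 3.77 | $1.1\times10^7$ | 0.9712 | 5.7 |
| 25.5 | 0.680 | 3.59 | $8.0\times10^6$ | 0.9671 | 5.1 |
| 30 | 0.5775 | 3.52 | $6.6\times10^6$ | 0.9653 | 4.9 |
| 60 | 0.2874 | 3.39 | $3.1\times10^6$ | 0.9618 | 4.5 |
| 70 | 0.2461 | 3.38 | $2.7\times10^6$ | 0.9614 | 4.5 |
| 1000 | 0.01693 | 3.41 | $1.9\times10^5$ | 0.9600 | 4.6 |

*Table 2. Predictions of the minimal scenario.*

Since $dn_s/d\mathcal N\simeq2s^2$, the uncertainty in $\kappa$ shifts $n_s$ by at most about $3\times10^{-4}$. The omitted slow-roll terms are of order $s^3\sim10^{-5}$.

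### 4.2 Bounds on the reheating temperature

Let $T_\star(n_s)$ be the reheating temperature of the minimal scenario at a given $n_s<1$. This is an increasing function. Lowering $\beta$ raises $T_{\rm min}$, $\mathcal N$ and $\zeta\simeq\mathcal N/3\beta$, and so lowers $1-n_s\simeq2\zeta\cot\zeta/\mathcal N$.

Now consider slow-roll inflation on the potential (2.2), followed by perturbative decay with any $\Gamma\ge\Gamma_{\rm min}$ and any $\Delta\ge1$. We claim that, whatever the value of $\beta$,

$$\boxed{T_{\rm RH}\ge T_\star(n_s).}\tag{4.6}$$

To prove this, fix $A_s$ and $\delta=(1-n_s)/2$. One free parameter remains, which we take to be $\zeta\in(0,\pi/2)$. Up to relative corrections of order $s$, Eqs. (4.1) and (4.2) give

$$m_\phi\propto s=\frac{\delta}{\cos\zeta},\qquad \frac1\beta=3\delta\tan\zeta .$$

There are two lower bounds on $T_{\rm RH}$.

First, Eq. (3.11) gives $T_{\rm RH}\ge T_{\rm min}\propto\tan\zeta\,(\cos\zeta)^{-3/2}$. This increases with $\zeta$, starting from zero.

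Second, Eq. (4.4) gives $T_{\rm RH}=\Delta\,T_{\rm hor}\ge T_{\rm hor}$, where $T_{\rm hor}\propto e^{3\mathcal N}/m_\phi$. By (4.3),

$$\frac{d\ln T_{\rm hor}}{d\zeta}=\frac3\delta\,\frac{d(\zeta\cot\zeta)}{d\zeta}\,[1+O(s)]<0 .$$

The larger of an increasing and a decreasing function is smallest where they cross. The crossing condition $T_{\rm min}=T_{\rm hor}$ is Eq. (4.5), which defines the minimal scenario. This proves (4.6).

The combination of Planck, ACT, SPT and BICEP/Keck gives $n_s=0.9682\pm0.0032$. Adding DESI gives $n_s=0.9728\pm0.0029$ [15]. The $2\sigma$ intervals translate into Table 3.

| data | $T_{\rm RH}$, any $\Gamma\ge\Gamma_{\rm min}$, $\Delta\ge1$ | $T_{\rm RH}$, minimal | $\beta$, minimal |
|---|---|---|---|
| CMB | $\gtrsim3\times10^6\,$GeV | $(3\text{–}13)\times10^6\,$GeV | 17.5–60 |
| CMB + DESI | $\gtrsim8\times10^6\,$GeV | $(8\text{–}16)\times10^6\,$GeV | 15.5–26 |

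*Table 3. Bounds from the marginalized $2\sigma$ intervals of $n_s$.*

The uncertainty in $\kappa$ weakens the CMB bound at most to $2.8\times10^6\,$GeV.

This bound is about 15 times that of Ref. [8], and the numerical gain comes from the newer data. At their threshold $n_s=0.960$ we find $T_\star\simeq2\times10^5\,$GeV. This agrees with their $\widetilde T_{\rm RH}=0.64\,T_{\rm RH}=1.4\times10^5\,$GeV, and Eq. (4.6) extends it beyond minimal reheating.

The function $T_\star$ is very steep below $n_s\simeq0.961$. There a shift of $3\times10^{-4}$ in $n_s$ changes it by a factor of about three. At the $3\sigma$ edge of the CMB range, the bound is only about $10^3\,$GeV.

### 4.3 Gravitational waves

For the CMB range, the minimal scenario predicts $4.5\times10^{-3}\lesssim r\lesssim6.1\times10^{-3}$. The primordial spectrum bends at $f_{\rm RH}\simeq0.26\,{\rm Hz}\,(T_{\rm RH}/10^7\,{\rm GeV})$ [8,16]. Table 3 confines this frequency to $0.08$–$0.35\,$Hz, which lies in the DECIGO band.

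## 5 Conclusions and discussion

We have completed the decay width of the torsion inflaton at next-to-leading order and resummed the logarithms of $M_{\rm Pl}/m_\phi$. The result is about 28% below the earlier estimate; Table 1 separates the causes. We have also shown that minimal reheating minimizes $T_{\rm RH}$ at fixed $n_s$. The lower bound therefore survives non-minimal Higgs-curvature couplings, even though very small values of these couplings dominate the decay.

The bound assumes single-field inflation, perturbative decay, no era stiffer than radiation, and the couplings (3.2) with SM running. Non-minimal couplings of the torsion to fermion or Higgs currents would change (3.2). Large neutrino Yukawa couplings would change the running. In those cases $A$ must be re-evaluated, after which the proof of (4.6) applies unchanged.

## Appendix A: Detailed calculation of the radiative corrections

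We use $\overline{\rm MS}$ in $d=4-2\epsilon$ and label the three fields in $\mathcal O$ by $i=Q,t,H$. Their Casimir invariants, weighted by the couplings, are

$$G_Q=\tfrac43u_3+\tfrac34u_2+\tfrac1{36}u_1,\qquad G_t=\tfrac43u_3+\tfrac49u_1,\qquad G_H=\tfrac34u_2+\tfrac14u_1.$$

The Yukawa parts of their one-loop anomalous dimensions are $(\gamma_Q,\gamma_t,\gamma_H)=(\frac12,1,3)\,u_t$. We abbreviate

$$G_\psi=G_Q+G_t,\qquad \gamma_\psi=\gamma_Q+\gamma_t,\qquad \gamma_+=\gamma_\psi+\gamma_H=\tfrac92u_t.$$

The graphs we evaluate contain no anomalous triangle, so $\gamma_5$ can be taken to anticommute.

### A.1 Position space and spectral densities

The Yukawa part of the width is proportional to the spectral density of $\langle\mathcal O(x)\mathcal O(0)\rangle$ at $p^2=m_\phi^2$. We compute this correlator at Euclidean $x\neq0$, where there are no soft or collinear divergences.

The Källén-Lehmann representation maps a spectral density $(p^2)^\nu$ to

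$$\int_0^\infty dp^2\,(p^2)^\nu\,\frac{p\,{\rm K}_1(p|x|)}{4\pi^2|x|}=\frac{\Gamma(\nu+1)\Gamma(\nu+2)}{16\pi^2}\left(\frac{4}{x^2}\right)^{\nu+2},$$

where ${\rm K}_1$ is the Bessel function. For a spinor correlator, the extra derivative replaces $\Gamma(\nu+2)$ by $\Gamma(\nu+3)$.

Let $\ell=\ln(p^2/\mu^2)$ and $L=\ln(\mu^2x^2e^{2\gamma_E}/4)$. Differentiating with respect to $\nu$ shows that relative one-loop corrections are translated by

$$\ell\leftrightarrow h-L,\qquad h=\begin{cases}5/2&\text{two fermions }(\nu=1),\\ 3/2&\text{a fermion and a scalar (spinor, }\nu=0),\\ 10/3&\mathcal O\ (\nu=2).\end{cases}\tag{A.1}$$

### A.2 Gauge corrections to the Yukawa channel

We reduce the problem to pairs of lines, as is done for baryon correlators [17]. In Feynman gauge, a graph of order $g^2$ has either a self-energy on line $i$ or an exchange between lines $i$ and $j$. Their group factors are $T_i^2$ and $T_i\cdot T_j$.

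Gauge invariance of $\mathcal O$ gives $\sum_iT_i=0$, so $T_i^2=-\sum_{j\ne i}T_i\cdot T_j$. The graphs therefore fall into three sets. Each set is the full correction to the correlator of a neutral pair, with effective coupling $u_{ij}=-\sum_Vu_V\,T_i\cdot T_j$, times the free propagator of the third field. In position space the relative corrections add, with

$$u_{Qt}=\tfrac12(G_\psi-G_H),\qquad u_{QH}+u_{tH}=G_H.$$

The pair corrections are known from the decay of a scalar into massless fermions [18] and from right-handed neutrino decay, Eq. (14) of Ref. [19]. Translating them with (A.1) gives

$$\begin{aligned}
\text{two fermions:}&\quad 1+u(17-6\ell)&&\leftrightarrow\quad 1+u(2+6L),\\
\text{fermion and scalar:}&\quad 1+u\left(\tfrac{29}{2}-3\ell\right)&&\leftrightarrow\quad 1+u(10+3L).
\end{aligned}$$

The relative correction to $\langle\mathcal O\mathcal O\rangle$ is therefore

$$G_\psi(1+3L)+9G_H\quad\leftrightarrow\quad G_\psi(11-3\ell)+9G_H.\tag{A.2}$$

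### A.3 Yukawa corrections to the Yukawa channel

The correlator is the second variation of the vacuum functional under $y_t\to y_te^{i\vartheta(x)}$. The Higgs quartic coupling enters at this order only through scaleless tadpoles.

A vacuum graph of order $y_t^4$ has two vertices $y_t$ and two vertices $y_t^*$. Each of the three fields pairs them in one of two ways. The graph is connected when one field $i$ is paired differently from the other two. It is then a ring $\frac12{\rm Tr}(D_i\Sigma_iD_i\Sigma_i)$, normalized so that the leading graph is ${\rm Tr}(D_i\Sigma_i)$. Here $D_i$ is the propagator and $\Sigma_i$ is the one-loop self-energy, with

$$D_i\Sigma_i=-\gamma_i\left(\frac1\epsilon+2+O(\epsilon)\right)\left(\frac{\mu^2}{k^2}\right)^\epsilon.$$

The ring carries the phase $e^{i(\vartheta_1-\vartheta_2+\vartheta_3-\vartheta_4)}$. Varying two distinct vertices cuts it into two chains running between $0$ and $x$. Adjacent vertices give $\Sigma\cdot D\Sigma D$ or $D\cdot\Sigma D\Sigma$. Opposite vertices give $-\,D\Sigma\cdot D\Sigma$. Each case occurs twice, which cancels the factor $\frac12$. The relative correction is thus $-\gamma_i(1/\epsilon+2)(X_1+X_2-X_3)$, where the $X_n$ are ratios of Fourier transforms.

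The transform of $(k^2)^{-\lambda}$ is

$$P_\lambda=\frac{\Gamma(d/2-\lambda)}{4^\lambda\pi^{d/2}\Gamma(\lambda)}(x^2)^{\lambda-d/2}.$$

That of $k_\mu(k^2)^{-\lambda}$ is $2ix_\mu\tilde P_\lambda/x^2$, where $\tilde P_\lambda=(d/2-\lambda)P_\lambda$. Setting $\mu=1$ and expanding to order $\epsilon$, we obtain:

| | scalar ring | fermion ring |
|---|---|---|
| $X_1$ | $P_{1+\epsilon}/P_1=1+\epsilon L$ | $\tilde P_{1+\epsilon}/\tilde P_1=1+\epsilon(L-1)$ |
| $X_2$ | $P_{2\epsilon-1}/P_{\epsilon-1}=2+\epsilon(2L-5)$ | $\tilde P_{2\epsilon}/\tilde P_\epsilon=2+\epsilon(2L-3)$ |
| $X_3$ | $P_\epsilon^2/(P_1P_{\epsilon-1})=-\epsilon/2$ | $x^2P_\epsilon^2/(4\tilde P_1\tilde P_\epsilon)=\epsilon/2$ |

In both cases $X_1+X_2-X_3=3+\epsilon(3L-\frac92)$. The three rings together give

$$-\gamma_+\left(\frac3\epsilon+\frac32+3L\right).\tag{A.3}$$

The bare $y_t^2$ contains the factor $1+\gamma_+/\epsilon$. The bare $c_t^2$ contains $1+2\gamma_+/\epsilon$, by the known one-loop value $\gamma_J=9u_t$. The pole therefore cancels. Using (A.1) and adding (A.2), we find

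$$K_t=1+11G_\psi+9G_H-\frac{23}{2}\gamma_++3(\gamma_+-G_\psi)\,\ell.\tag{A.4}$$

At $\ell=0$ this is Eq. (3.8).

### A.4 Corrections to the anomaly channels

In QCD with $n_f$ flavors, $K=1+(\frac{97}{4}-\frac76n_f)\alpha_s/\pi$ [12]. The pure-gauge term is proportional to the adjoint Casimir $C_A$, so in general it equals $\frac{97}{3}C_Au$.

Matter enters only through the vacuum polarization. This multiplies a gauge propagator by $1-b_0u\,[\ln(\mu^2/k^2)+c_0]$. For Dynkin index $T$, a Weyl fermion has $(b_0,c_0)=(\frac23T,\frac53)$ and a complex scalar has $(\frac13T,\frac83)$.

If one gauge boson has invariant mass squared $zm_\phi^2$, the rate is multiplied by $(1-z)^3$. A propagator factor $(m_\phi^2/k^2)^\lambda$ with small $\lambda<0$ therefore multiplies the rate by

$$-\frac{\sin\pi\lambda}{\pi}\int_0^1dz\,z^{-1-\lambda}(1-z)^3=1+\frac{11}{6}\lambda+O(\lambda^2).$$

The two gauge lines thus give $-2b_0u(c_0+\frac{11}{6})$ at $\mu=m_\phi$, and

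$$K_V=1+u_V\left(\frac{97}{3}C_A-\frac{14}{3}\sum_{\rm Weyl}T-3\sum_{\rm scalar}T\right).$$

The fermion term reproduces the $n_f$ term of Ref. [12]. The values of $(C_A,\sum_{\rm Weyl}T,\sum_{\rm scalar}T)$ are $(3,6,0)$ for SU(3), $(2,6,\frac12)$ for SU(2) and $(0,10,\frac12)$ for U(1). This gives (3.9).

### A.5 Two-loop anomalous dimension of the current

Graphs with anomalous triangles give the $C_V$ terms in (3.3), and we omit them here. At two loops, the remainder $\gamma_J$ depends neither on $\epsilon$ nor on spectator matter. We can therefore compute it at a perturbative fixed point in $d$ dimensions, tuning the gauge couplings through formal spectator multiplicities. The Yukawa fixed-point condition is $\epsilon=\gamma_+-3G_\psi$. The idea of fixing an anomalous dimension from the divergence of a current in this way is standard [20].

A conformal vector of dimension $d-1+\gamma_J$ has correlator $C(x)(\delta_{\mu\nu}-2x_\mu x_\nu/x^2)$, with $C\propto(x^2)^{1-d-\gamma_J}$. Differentiating twice shows that its divergence has correlator $2\gamma_J(d+2\gamma_J)\,C/x^2$.

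Let $J_i$ be the three bare number currents, with signs chosen so that each has divergence $\mathcal O$. Let $\mathsf T_{ij}$ be $\langle J_i^\mu J_{j\mu}\rangle$ divided by its value for one free Weyl fermion. That free correlator has $C=C_0\equiv2/(S_d^2x^{2d-2})$, where $S_d$ is the area of the unit sphere. The two conserved combinations of the $J_i$ are orthogonal to the broken one, so

$$2\gamma_J(d+2\gamma_J)=\frac{x^2\langle\mathcal O\mathcal O\rangle}{C_0}\sum_{ij}(\mathsf T^{-1})_{ij}.\tag{A.5}$$

The right side is independent of the basis of currents, which justifies using bare ones.

Put $w=3u_t$. At leading order the first factor is $12y_t^2x^2P_1$. Including (A.2), (A.3) and the renormalization of $y_t$, it becomes

$$16w(1+\epsilon L)\left[1-\gamma_+\left(\tfrac2\epsilon+\tfrac32+3L\right)+G_\psi(1+3L)+9G_H\right].\tag{A.6}$$

In the free theory, $\mathsf T={\rm diag}(6,\,3,\,\frac{1}{1-\epsilon})$. Corrections for conserved currents can be read from the two-loop gauge beta function [21]. Gauge interactions multiply the three entries by $1+3G_Q$, $1+3G_t$ and $1+12G_H$. For charges with $\sum_ie_i=0$, the Yukawa coupling adds $-3w(e_Q^2+e_t^2)$ to $e\cdot\mathsf Te$. One-particle-reducible hypercharge exchange lies along a conserved direction and drops out of (A.5).

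The diagonal Yukawa corrections are self-energy insertions. For fermions, they are $-2w(1/\epsilon+2)X_1$. For the scalar, the correlator is proportional to $D\Box D-(\partial D)^2$. Its derivatives supply an extra factor $1-\epsilon/2$, and its normalization supplies $1/(1-\epsilon)$. Thus

$$\delta\mathsf T_{QQ}=\delta\mathsf T_{tt}=-2w\left(\tfrac1\epsilon+L+1\right),\qquad \delta\mathsf T_{HH}=-2w\left(\tfrac1\epsilon+L+\tfrac52\right).$$

These three entries and the values on the plane $\sum_ie_i=0$ determine the whole quadratic form:

$$e\cdot\delta\mathsf Te=-3w(e_Q^2+e_t^2)-2w\Big(\sum_ie_i\Big)\left[\left(\tfrac1\epsilon+L-\tfrac12\right)(e_Q+e_t)+\left(\tfrac1\epsilon+L+\tfrac52\right)e_H\right].$$

Inverting to first order gives

$$\sum_{ij}(\mathsf T^{-1})_{ij}=\frac{\gamma_+-\epsilon\gamma_H}{w}\left[1+2\gamma_+\left(\tfrac1\epsilon+L\right)-\gamma_\psi+3\gamma_H+\frac{3(\gamma_Q^2+\gamma_t^2-G_Q\gamma_Q-G_t\gamma_t-4G_H\gamma_H)}{\gamma_+}\right].$$

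In the product with (A.6), the poles cancel. The logarithms cancel by the fixed-point condition. Solving (A.5), we obtain

$$\begin{aligned}\gamma_J={}&2\gamma_+-6\gamma_H\gamma_\psi-12\gamma_Q\gamma_t+\gamma_H(5G_\psi-6G_H)\\&+\gamma_Q(18G_H-7G_Q-G_t)+\gamma_t(18G_H-7G_t-G_Q).\end{aligned}\tag{A.7}$$

The SM values give (3.4).

### A.6 Checks

Eq. (A.7) depends on the finite constants in (A.2) and (A.3). Known anomalous dimensions therefore test $K_t$ as well as $\gamma_J$.

- In the Wess-Zumino model, $\gamma_Q=\gamma_t=\gamma_H=u/2$ and $\epsilon=\frac32(u-u^2)$. Eq. (A.7) gives $\gamma_J=3u-6u^2=2\epsilon-\frac43\epsilon^2$. This is the known anomalous dimension of the Konishi multiplet [22].
- If field $i$ is a gauge singlet and $\gamma_i$ dominates, large-$N$ factorization requires $\gamma_J$ to be twice the anomalous dimension of that field. Eq. (A.7) correctly has no $\gamma_i^2$ term. It gives $\gamma_i(1+5G)$ for a scalar and $\gamma_i(1+\frac{17}{2}G)$ for a fermion, where $G$ is the weighted Casimir of the other two fields. Both agree with Ref. [21].
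- Keeping only $X_1$ for the scalar ring and using $h=3/2$ gives $-\frac{21}{2}u_t$. This is the top-quark correction to right-handed neutrino decay found in Ref. [19].

## Appendix B: The end of inflation

Up to terms of order $\beta^{-2}$, the constant $\kappa$ can be computed in the Starobinsky limit. With $z=e^{\sqrt{2/3}\,\phi/M_{\rm Pl}}\gg1$, Eq. (4.3) becomes $\mathcal N=\frac34z-\frac5{12}\ln z+\kappa$.

In the Jordan frame of the equivalent $R^2$ model, $a=\sqrt z\,a_J$ and

$$2H_J\ddot H_J-\dot H_J^2+6H_J^2\dot H_J+m_\phi^2H_J^2=0,\qquad z=1+\frac{4H_J^2+2\dot H_J}{m_\phi^2}.$$

Set $H_J=m_\phi U^2/6$ and $\tau=m_\phi t/2$, and let a prime denote $d/d\tau$. With $P=-U'$ and $E=U^2+P^2$,

$$U''+U^2U'+U=0,\qquad (\ln a_J)'=\tfrac13U^2,\qquad z=1+\tfrac19U^4-\tfrac13UP.$$

At each zero of $U$ we have $z=1$ and $\rho_\phi/V_0=E^2/36$.

**Up to the first zero of $U$.** Here $-dP/dU=F(U,P)\equiv U/P-U^2$. The inflationary attractor has $P=U^{-1}-U^{-5}+\dots$ at large $U$. Since $U^2/P=U^3-U\,dP/dU$, the remaining Jordan-frame expansion is

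$$\frac13\int_0^U\frac{U^2\,dU}{P}=\frac{U^4}{12}-\frac{UP}{3}+\frac13\int_0^UP\,dU.$$

Let $P_0=P(0)$ and $\mathcal P=\lim_{U\to\infty}\big(\int_0^UP\,dU-\ln U\big)$. Let $I$ be the total change of $\ln(a_J^3E^2)$ after the first zero. The definition of $\mathcal N$ gives

$$\kappa=-\frac56+\frac16\ln3-\frac23\ln6+\frac43\ln P_0+\frac{\mathcal P+I}{3}.\tag{B.1}$$

We bound $P$ by curves that the solution cannot cross as $U$ decreases.

For a lower bound take $P_-=1/Z$, where $Z=\sqrt{U^2+c}$. The condition $-dP_-/dU\le F(U,P_-)$ is equivalent to $(Z+U)/Z^3\le c$. The left side has maximum $32/(27c)$, so $c=\sqrt{32/27}$ suffices.

For an upper bound take $P_+=1/U$ for $U\ge U_1=9/5$, where $F(U,P_+)=0$. For $v=U/U_1\le1$ take the tangent line $P_+=(2-v)/U_1$. The condition $-dP_+/dU\ge F(U,P_+)$ becomes $U_1^4\,v(1-v)^2/(2-v)\le1$. It holds because the left side has maximum $0.947$.

The attractor lies between these curves at large $U$, and hence for all $U\ge0$. It follows that

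$$0.958\le P_0\le\tfrac{10}{9},\qquad 0.650\le\mathcal P\le0.913.\tag{B.2}$$

**After the first zero.** Write $U=\sqrt E\cos\theta$ and $P=\sqrt E\sin\theta$, and put $g=\cos^3\theta\sin\theta$. Then $|g|\le g_m=3\sqrt3/16$. The equations of motion give

$$E'=-2U^2P^2\le0,\qquad \theta'=1-Eg,\qquad [\ln(a_J^3E^2)]'=E\frac{dg}{d\theta}.$$

These combine into

$$d\ln\left[a_J^3E^2(1-Eg)\right]=-\frac{g\,dE}{1-Eg}.$$

The product $Eg$ vanishes at both ends, while $E$ falls from $P_0^2$ to zero. Therefore

$$-\ln(1+g_mP_0^2)\le I\le-\ln(1-g_mP_0^2).\tag{B.3}$$

Inserting (B.3) into (B.1) gives two bounds that both increase with $P_0$. With (B.2), we obtain $-1.78<\kappa<-1.22$, as used in (4.3).

## References

[1] G. Pradisi and A. Salvio, arXiv:2206.15041.

[2] A. Salvio, arXiv:2207.08830.

[3] A. Di Marco, E. Orazi and G. Pradisi, arXiv:2309.11345.

[4] M. He, M. Hong and K. Mukaida, arXiv:2402.05358.

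[5] C. Di Benedetto, A. Di Marco, E. Orazi and G. Pradisi, arXiv:2605.09571.

[6] M. He, M. Hong and K. Mukaida, arXiv:2507.12151.

[7] I. D. Gialamas, arXiv:2602.00317.

[8] X. Ma, K. Mudrunka and K. Nakayama, *Inflation and Reheating by Dynamical Torsion*, arXiv:2607.29618.

[9] M. Bauer, M. Neubert, S. Renner, M. Schnubel and A. Thamm, arXiv:2012.12272.

[10] M. Chala, G. Guedes, M. Ramos and J. Santiago, arXiv:2012.09017.

[11] D. Buttazzo et al., arXiv:1307.3536.

[12] M. Spira, A. Djouadi, D. Graudenz and P. M. Zerwas, hep-ph/9504378; K. G. Chetyrkin, B. A. Kniehl, M. Steinhauser and W. A. Bardeen, hep-ph/9807241.

[13] E. D. Stewart and D. H. Lyth, gr-qc/9302019.

[14] R. J. Scherrer and M. S. Turner, Phys. Rev. D 31 (1985) 681.

[15] L. Balkenhol et al., arXiv:2512.10613.

[16] K. Nakayama, S. Saito, Y. Suwa and J. Yokoyama, arXiv:0804.1827.

[17] A. A. Ovchinnikov, A. A. Pivovarov and L. R. Surguladze, Int. J. Mod. Phys. A 6 (1991) 2025.

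[18] E. Braaten and J. P. Leveille, Phys. Rev. D 22 (1980) 715; T. Inami and T. Kubota, Nucl. Phys. B 179 (1981) 171.

[19] A. Salvio, P. Lodone and A. Strumia, arXiv:1106.2814.

[20] V. M. Braun and A. N. Manashov, arXiv:1306.5644; S. Rychkov and Z. M. Tan, arXiv:1505.00963; V. Bashmakov, M. Bertolini and H. Raj, arXiv:1609.09820.

[21] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B 222 (1983) 83.

[22] L. Fei, S. Giombi, I. R. Klebanov and G. Tarnopolsky, arXiv:1607.05316.
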